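\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}

\title[The Kreweras triangle and the 4-term relations]{The generalized Kreweras triangle through the 4-term relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bigeni proved that the values of the universal $\mathrm{sl}_2$ weight system on two families of chord diagrams are governed by a polynomial version of the Kreweras triangle. We give a short proof of his theorem. The identity that takes up most of the original proof turns out to be the difference of two generalized 4-term relations, and the Chmutov--Varchenko formula is then needed for only one expansion.
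\end{abstract}

\maketitle

\section*{Notations}
We write $[n,m]$ for the set of integers $i$ with $n\le i\le m$, and $[n]$ for $[1,n]$. The symbols $a,b,c,d,c_1,c_2,\dots$ stand for letters, and $u,v,w,P,Q,R$ for words, which may be empty. The length of $u$ is $|u|$.

\section{Introduction}

\subsection{About chord diagrams and the $\mathrm{sl}_2$ weight system}

Give a name to each chord of an $n$-chord diagram, and read the $2n$ endpoints counterclockwise. This identifies the diagram with a word in which $n$ letters occur twice each, taken up to rotation and renaming of the letters. In this notation, a \emph{weight system} (see \cite{CDM}) is a function $f$ on chord diagrams obeying the \emph{4-term relations}
\begin{equation}\label{eq:4T}
f(P\,ac\,Q\,c\,R)+f(P\,c\,Q\,ac\,R)=f(P\,ca\,Q\,c\,R)+f(P\,c\,Q\,ca\,R),
\end{equation}
where the other occurrence of $a$ lies in $P$, $Q$ or $R$.

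Let $\varphi$ be the universal $\mathrm{sl}_2$ weight system, with values in $\mathbb{Z}[x]$, normalized as in \cite{Bigeni}. It takes the value $1$ on the empty diagram. Chmutov and Varchenko \cite{CV} showed that if a chord $a$ of a diagram $\mathcal{D}$ crosses exactly $k$ chords, then
\begin{equation}\label{eq:CV}
\varphi(\mathcal{D})=(x-k)\varphi(\mathcal{D}_a)+\sum_{\{c,d\}}\bigl(\varphi(\mathcal{D}^1_{c,d})-\varphi(\mathcal{D}^2_{c,d})\bigr).
\end{equation}
Here $\mathcal{D}_a$ is $\mathcal{D}$ without $a$, and the sum runs over the pairs of chords crossing $a$. The diagrams $\mathcal{D}^1_{c,d}$ and $\mathcal{D}^2_{c,d}$ come from $\mathcal{D}_a$ by pairing the four ends of $c$ and $d$ in the two other possible ways; $\mathcal{D}^1_{c,d}$ is the one in which ends on the same side of $a$ are paired. In particular, a chord that crosses no other contributes a factor $x$.

Formula \eqref{eq:CV} is taken as the definition of $\varphi$ in \cite{Bigeni}. We use nothing about $\varphi$ beyond \eqref{eq:4T} and \eqref{eq:CV}.

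\begin{definition}
For $n\ge0$, let $\mathcal{D}_n=c_1\cdots c_n\,c_1\cdots c_n$ be the diagram of $n$ pairwise crossing chords, and let $D_n=\varphi(\mathcal{D}_n)$.
\end{definition}

\subsection{About the Genocchi numbers}

The Kreweras triangle \cite{Kreweras} is given by $h_{1,1}=1$ and, for $n\ge2$ and $k\in[3,n]$,
\begin{align*}
h_{n,1}&=h_{n-1,1}+\dots+h_{n-1,n-1},\\
h_{n,2}&=2h_{n,1}-h_{n-1,1},\\
h_{n,k}&=2h_{n,k-1}-h_{n,k-2}-h_{n-1,k-1}-h_{n-1,k-2}.
\end{align*}
Its first column consists of the normalized median Genocchi numbers $h_{n-1}=h_{n,1}$, which begin $1,1,2,7,38,295$. In 2016 Lando conjectured (see \cite{Bigeni}) that
\begin{equation}\label{eq:Lando}
D_n\equiv(-1)^{n-1}h_{n-1}\,x \pmod{x^2}\qquad(n\ge1).
\end{equation}

\subsection{The generalized Kreweras triangle}

To prove \eqref{eq:Lando}, Bigeni introduced polynomials $K_{n,k}$. They are determined by $K_{0,1}=1$, $K_{1,1}=x$ and, for $n\ge2$ and $k\in[3,n]$,
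\begin{align}
K_{n,1}&=xK_{n-1,1}-(K_{n-1,1}+\dots+K_{n-1,n-1}),\label{eq:K1}\\
K_{n,2}&=2K_{n,1}+K_{n-1,1}-x^2K_{n-2,1},\label{eq:K2}\\
K_{n,k}&=2K_{n,k-1}-K_{n,k-2}\label{eq:K3}\\
&\qquad+K_{n-1,k-1}+K_{n-1,k-2}+2xK_{n-2,k-2}.\notag
\end{align}
One also puts $K_{n,0}=-xK_{n,1}$ for $n\ge0$. Reducing the recurrences modulo $x^2$ gives $K_{n,k}\equiv(-1)^{n-1}h_{n,k}\,x$ for $k\in[n]$.

\subsection{How the triangle appears in the weight system}

\begin{definition}
For $n\ge1$, let
\begin{align*}
\mathcal{A}_{n,k}&=a\,u\,a\,v\,u\,v, & |u|&=k,\ |v|=n-1-k, & k&\in[0,n-1],\\
\mathcal{B}_{n,k}&=a\,u\,a\,v\,b\,u\,b\,v, & |u|&=k,\ |v|=n-2-k, & k&\in[0,n-2],
\end{align*}
where the letters of $abuv$ are distinct (see Figure \ref{fig}). Their weights under $\varphi$ are denoted by $A_{n,k}$ and $B_{n,k}$. As in \cite{Bigeni}, we add the boundary values $B_{n,n-1}=D_n$, $A_{n,-1}=0$ and $B_{n,-1}=-xD_n$.
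\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \sh/\nm in {0/auavuv,4/auavbubv,8/aubavbuv}{
  \begin{scope}[xshift=\sh cm]
    \draw[line width=6pt,gray!40] (90:1)--(270:1) (180:1)--(0:1);
    \draw (0,0) circle (1);
    \foreach \an/\lb in {90/u,180/v,270/u,0/v}{\node at (\an:1.25) {$\lb$};}
    \node at (0,-1.85) {$\nm$};
  \end{scope}}
\foreach \sh/\pa/\pb/\lb in {0/55/125/a,4/55/125/a,4/235/305/b,8/60/150/a,8/120/210/b}{
  \begin{scope}[xshift=\sh cm]
    \draw (\pa:1) to[bend left] (\pb:1);
    \node at (\pa:1.25) {$\lb$};
    \node at (\pb:1.25) {$\lb$};
  \end{scope}}
\end{tikzpicture}
\caption{The diagrams $\mathcal{A}_{n,k}$, $\mathcal{B}_{n,k}$, and the auxiliary diagram of Lemma \ref{lem:slide}. A gray band is a family of pairwise crossing chords.}
\label{fig}
\end{figure}

We have $\mathcal{A}_{n,n-1}=\mathcal{D}_n$, and the sum in \eqref{eq:CV} is empty when $k\le1$. Hence
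\begin{equation}\label{eq:boundary}
A_{n,n-1}=D_n,\qquad A_{n,0}=xD_{n-1},\qquad A_{n,1}=(x-1)D_{n-1},
\end{equation}
the last for $n\ge2$. The result we reprove is the main theorem of \cite{Bigeni}.

\begin{theorem}[Bigeni]\label{thm}
If $n\ge1$ and $k\in[0,n-1]$, then
\begin{align}
A_{n,k-1}-A_{n,k}&=K_{n-1,k},\label{eq:A}\\
B_{n,k-1}-B_{n,n-k-1}&=K_{n,k}-K_{n,k+1}.\label{eq:B}
\end{align}
\end{theorem}

The case $k=0$ says that $D_n=K_{n,1}$, which gives \eqref{eq:Lando}.

The only earlier proof of Theorem \ref{thm} that we know of is Bigeni's. It is a joint induction on \eqref{eq:A} and \eqref{eq:B} through eight lemmas, and it also uses the symmetry of the triangle and the mirror invariance of $\varphi$. Six of the lemmas serve to establish one identity, equivalent to \eqref{eq:key} below, by nested expansions with \eqref{eq:CV}. Our contribution is to obtain this identity directly from the 4-term relations, which makes those lemmas, the joint induction and both symmetries unnecessary. Formula \eqref{eq:compl} also appears in \cite{Bigeni}, with a different proof, and Lemma \ref{lem:expand} is essentially a computation made there. Both are proved in full below.

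The closest later work is that of Zakorko \cite{Zakorko} and of Zinova and Kazarian \cite{ZK}, continued in \cite{ZZ}. They compute $\varphi$ on diagrams with complete and complete bipartite intersection graphs, using operators that add a chord to a diagram on two strands. Formula \eqref{eq:compl}, and the recurrence for $A_{n,k}$ obtained by combining our two lemmas, are closely related to their relations between these operators. We do not use that theory. Our tool, the generalized 4-term relation \eqref{eq:slide}, is standard (see \cite{CDM}).

Section \ref{sec:proof} contains the proof, and Section \ref{sec:open} lists some remaining questions.

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Put $L_{0,1}=1$ and, for $n\ge1$,
\begin{align*}
L_{n,k}&=A_{n+1,k-1}-A_{n+1,k} &&(k\in[n]),\\
\delta_{n,k}&=B_{n,k-1}-B_{n,n-k-1} &&(k\in[n-1]).
\end{align*}
We compute $\delta_{n,k}$ once with \eqref{eq:4T} and once with \eqref{eq:CV}. Comparing the results will show that $L$ satisfies the recurrences defining $K$.

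First note that the letter $c$ in \eqref{eq:4T} may be replaced by a word $w$:
\begin{multline}\label{eq:slide}
\varphi(P\,\ua w\,Q\,w\,R)+\varphi(P\,w\,Q\,\ua w\,R)\\
=\varphi(P\,w\ua\,Q\,w\,R)+\varphi(P\,w\,Q\,w\ua\,R).
\end{multline}
Indeed, cut $w$ as $w'w''$. By \eqref{eq:4T}, the sum
\[
\varphi(P\,w'\ua w''\,Q\,w\,R)+\varphi(P\,w\,Q\,w'\ua w''\,R)
\]
does not change when the cut advances by one letter. We call \eqref{eq:slide} \emph{sliding $\ua$ along $w$}; the underline only marks the moving endpoint.

\begin{lemma}\label{lem:slide}
For $n\ge2$ and $k\in[n-1]$,
\[
\delta_{n,k}=A_{n,k}+A_{n,k-1}+2xA_{n-1,k-1}-(D_n+2xD_{n-1}+x^2D_{n-2}).
\]
\end{lemma}

\begin{proof}
Let $|u|=k-1$ and $|v|=n-k-1$. Sliding $\ub$ along $u$, and $\ua$ along $v$, gives respectively
\begin{align*}
\varphi(a\ub uavbuv)+\varphi(auavb\ub uv)&=\varphi(au\ub avbuv)+\varphi(auavbu\ub v),\\
\varphi(aubv\ua buv)+\varphi(aubvbuv\ua)&=\varphi(aub\ua vbuv)+\varphi(aubvbu\ua v).
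\end{align*}
Both lines have the same third term $C=\varphi(aubavbuv)$. The other three words of the second line, rotated to start at their first $b$, are $b(va)b\,u\,(va)\,u$, $bvb\,u\,v\,aa\,u$ and $bvb\,u\,ava\,u$. So the two lines read, term by term,
\begin{align*}
A_{n,k}+xA_{n-1,k-1}&=C+B_{n,k-1},\\
A_{n,n-k}+xA_{n-1,n-k-1}&=C+B_{n,n-k-1}.
\end{align*}
Their difference is
\begin{equation}\label{eq:key}
\delta_{n,k}=A_{n,k}-A_{n,n-k}+x(A_{n-1,k-1}-A_{n-1,n-k-1}).
\end{equation}
Now take any $m\ge k$, and let $|u|=k-1$ and $|v|=m-k$. Sliding $\ua$ along $u$ gives
\[
\varphi(a\ua uvuv)+\varphi(auv\ua uv)=\varphi(au\ua vuv)+\varphi(auvu\ua v).
\]
The last word is a rotation of $avauvu$, so this reads
\begin{equation}\label{eq:compl}
xD_{m-1}+D_m=A_{m,k-1}+A_{m,m-k}.
\end{equation}
Use \eqref{eq:compl} with $m=n$ and $m=n-1$ to eliminate $A_{n,n-k}$ and $A_{n-1,n-k-1}$ from \eqref{eq:key}.
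\end{proof}

\begin{lemma}\label{lem:expand}
For $n\ge1$, we have $L_{n,1}=D_n$ and
\[
L_{n,k}-L_{n,k+1}=\delta_{n,k}\qquad(k\in[n-1]).
\]
\end{lemma}

\begin{proof}
Let $k\in[0,n]$. Apply \eqref{eq:CV} to the chord $a$ of
\[
\mathcal{A}_{n+1,k}=a\,c_1\cdots c_k\,a\,c_{k+1}\cdots c_n\,c_1\cdots c_n.
\]
This chord crosses $c_1,\dots,c_k$, and deleting it leaves $\mathcal{D}_n$. For $i<j\le k$, the word $\mathcal{D}_n$ read from the first $c_i$ is $c_i\,u\,c_j\,v\,c_i\,u\,c_j\,v$, with $|u|=j-i-1$ and $|v|=n-(j-i)-1$. The first $c_i$ and the first $c_j$ lie on the same side of $a$. Thus
\begin{align*}
\mathcal{D}^1_{c_i,c_j}&=b\,u\,b\,v\,d\,u\,d\,v=\mathcal{B}_{n,j-i-1},\\
\mathcal{D}^2_{c_i,c_j}&=b\,u\,d\,v\,d\,u\,b\,v=d\,v\,d\,u\,b\,v\,b\,u=\mathcal{B}_{n,n-(j-i)-1},
\end{align*}
and therefore
\[
A_{n+1,k}=(x-k)D_n+\sum_{1\le i<j\le k}\delta_{n,j-i}.
\]
Taking differences gives $L_{n,k}=D_n-(\delta_{n,1}+\dots+\delta_{n,k-1})$ for $k\in[n]$, which is the claim.
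\end{proof}

We can now check that $L$ satisfies the definition of $K$. We have $L_{0,1}=D_0=1$ and $L_{1,1}=D_1=x$. Let $n\ge2$.

\begin{itemize}
\item By telescoping, \eqref{eq:boundary} and Lemma \ref{lem:expand},
\[
L_{n-1,1}+\dots+L_{n-1,n-1}=A_{n,0}-A_{n,n-1}=xL_{n-1,1}-L_{n,1}.
\]
This is \eqref{eq:K1}.

\item Lemma \ref{lem:slide} and \eqref{eq:boundary} give $\delta_{n,1}=-D_n-D_{n-1}+x^2D_{n-2}$. By Lemma \ref{lem:expand},
\[
L_{n,2}=L_{n,1}-\delta_{n,1}=2L_{n,1}+L_{n-1,1}-x^2L_{n-2,1}.
\]
This is \eqref{eq:K2}.

\item Let $k\in[3,n]$. Apply Lemma \ref{lem:expand}, and then Lemma \ref{lem:slide}, whose term in parentheses does not depend on $k$:
\begin{align*}
L_{n,k}-2L_{n,k-1}+L_{n,k-2}&=\delta_{n,k-2}-\delta_{n,k-1}\\
&=L_{n-1,k-1}+L_{n-1,k-2}+2xL_{n-2,k-2}.
\end{align*}
This is \eqref{eq:K3}.
\end{itemize}

Hence $L_{n,k}=K_{n,k}$ for all $k\in[n]$, and $D_n=K_{n,1}$ for all $n\ge0$. For $k\in[n-1]$, Formula \eqref{eq:A} is now the definition of $L_{n-1,k}$, and Formula \eqref{eq:B} is Lemma \ref{lem:expand}. For $k=0$, the two formulas read
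\[
-xD_{n-1}=-xK_{n-1,1}\qquad\text{and}\qquad-(x+1)D_n=-(x+1)K_{n,1},
\]
so they hold as well. Theorem \ref{thm} is proved. \qed

\begin{remark}
The symmetry $K_{n,k}=K_{n,n+1-k}$ comes out as a consequence: take $m=n+1$ in \eqref{eq:compl} and compare the cases $k$ and $k+1$.
\end{remark}

\section{Open problems}\label{sec:open}

Lando's stronger conjecture, recorded in \cite{Bigeni}, expands $\sum_{n\ge0}D_nt^n$ as an explicit continued fraction. It has since been proved by Zakorko \cite{Zakorko}. Bigeni also asked what the intermediate coefficients of $K_{n,k}$ count. To our knowledge, this question is still open.

The proof of Lemma \ref{lem:slide} uses only the 4-term relations and the fact that a chord with adjacent ends contributes a factor $x$. The lemma therefore holds for the universal weight system of any semisimple Lie algebra, with $x$ the quadratic Casimir element. Is there a substitute for Lemma \ref{lem:expand}, for instance for $\mathrm{sl}_3$, that again leads to a closed system of recurrences?

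\end{document}
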